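\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,vscale=0.75,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bG}{\mathbf G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\iu}{\mathrm i}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\hG}{\widehat\Gamma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
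\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Stokes traces of blowups and applications to the Gamma conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gamma conjecture predicts that the Stokes structure of the A-model F-bundle is rational, and that the rational structure is the one given by the Gamma class.
We show that the first prediction forces the second.
For a smooth projective variety $X$ with convergent quantum product, the matrix coefficients of the Stokes projectors between algebraic classes, computed in the Gamma framing, are traces of Stokes operators on the blowup of a product of Grassmannians along $X$.
Such traces involve no framing.
If they are rational for all rational varieties, then the Gamma conjecture holds at algebraic parameters for every $X$ on numerical $K$-theory, and on all of cohomology when the standard conjectures hold for $X$.
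As a further application, we prove that the integrality of Stokes matrices conjectured by Dubrovin is equivalent to the $K$-theoretic Gamma conjecture~II.
The rationality of the traces is not proved here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}
Katzarkov, Kontsevich and Pantev \cite{KKP} conjectured that the quantum connection of a smooth complex projective variety $X$ underlies an nc-Hodge structure.
The theory of atoms \cite{KKPY,CKK} uses only the de Rham part of this structure, the F-bundle of Hinault, Yu, Zhang and Zhang \cite{HYZZ}, because the Betti part is not known to exist.
The missing statement is the Gamma conjecture \cite{KKP,Ir09,GGI,SaSh}, and it has two layers.
The first says that the Stokes data at the irregular point $u=0$ can be defined over $\bbQ$ or $\bbZ$.
The second says that the lattice is the $K$-group of $X$, placed inside the space of flat sections by means of the class $\hG_X$.

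The two layers have different origins.
The first is expected on general grounds: Stokes multipliers count solitons \cite{CV}, and the periodic cyclic homology of a smooth proper category should always contain a lattice \cite{KKP,Blanc}.
Neither reason mentions the tangent bundle of $X$.
The second layer is a family of transcendental identities between Gromov-Witten invariants, Chern classes and zeta values, and so far it has been checked one class of varieties at a time.

The purpose of this paper is to deduce the second layer from the first, for all varieties at once.
We do not prove the first layer, so the Gamma conjecture itself remains open.

\subsection{Main results}
All varieties are smooth, connected and projective over $\bbC$.
We denote by $\cU(X)\subset H^{\ev}(X)$ the domain of convergence of the big quantum product, and call $X$ \emph{convergent} if $\cU(X)\neq\emptyset$.
For $\tau\in\cU(X)$ and a general direction $\theta\in\bbR$, the flat sections of the quantum connection split according to their exponential behavior $e^{-\lambda/u}$ on the half-plane bisected by $\theta$.
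This is the \emph{Stokes decomposition}, and we write $\Pi^\theta_\lambda$ for its projectors.
The \emph{Stokes ring} $\cS(X,\tau)$ is the ring generated over $\bbZ$ by these projectors, for all $\lambda$ and $\theta$.
We say that a convergent variety has \emph{rational} (resp.\ \emph{integral}) \emph{Stokes traces} if, for every $\tau\in\cU(X)$, all elements of $\cS(X,\tau)$ have trace in $\bbQ$ (resp.\ $\bbZ$).
This holds as soon as the Stokes decompositions are defined over some rational structure (resp.\ some lattice).

The \emph{Gamma framing} \eqref{eq:framing} identifies flat sections with $H^*(X)$, and we use it to view the $\Pi_\lambda^\theta$ as operators on $H^*(X)$.
Let $K(X)\subset H^*(X,\bbQ)$ be the lattice spanned by the Chern characters of algebraic vector bundles, $A(X)$ its complex span, $\chi$ the Euler form, and $K_\num(X)$ the quotient of $K(X)$ by the radical of $\chi$.
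For $\tau\in A(X)$, the Stokes projectors act on $K_\num(X)\otimes\bbC$.
Section~\ref{sec:definitions} contains the details.

\subsubsection{The trace formula}
Our main theorem converts framed Stokes data of $X$ into unframed Stokes data of a rational variety.

\begin{theorem}[Trace formula]\label{thm:trace}
Let $X$ be a variety.
For every sufficiently large prime $\ell$, there is an embedding of $X$ into a product $P$ of Grassmannians of $\bbC^\ell$ such that $Y=\Bl_XP$ has the following properties.
\begin{enumerate}
\item $Y$ is convergent if and only if $X$ is.
\item If so, there exist $\tau_Y\in\cU(Y)$, $\tau_X\in\cU(X)\cap A(X)$, a direction $\theta$ and an integer $a\geq0$ such that
\[\ell^a\,\chi(v,\Pi w)\in\tr\cS(Y,\tau_Y)\]
for all $v,w\in K(X)$ and all Stokes projectors $\Pi$ of $X$ at $(\tau_X,\theta)$.
\end{enumerate}
\end{theorem}

The proof starts from Iritani's formal decomposition of the F-bundle of $Y$ into that of $P$ and copies of that of $X$ (Theorem~\ref{thm:Iritani}).
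We lift it to sectors, for all parameters near the limit point (Proposition~\ref{prop:lift}).
Next we compute one Stokes block between $X$ and $P$, and find that in the Gamma framings it is the $K$-theoretic pushforward $\iota_!$ (Proposition~\ref{prop:frames}).
By duality, the Stokes ring of $Y$ then contains both $\iota_!$ and $\iota^*$.
Finally, the Stokes ring of $P$ is a full matrix ring away from $\ell$ (Lemma~\ref{lem:Grassmannian}).
Hence the traces of the operators $x\,\iota_!\,\Pi\,\iota^*$, with $x$ in that ring, give every matrix coefficient of $\Pi$ between algebraic classes.

\subsubsection{Application to the Gamma conjecture}

\begin{theorem}\label{thm:Gamma}
Assume that all rational varieties are convergent and have rational Stokes traces.
Then every variety $X$ is convergent, and for every $\tau\in\cU(X)\cap A(X)$ the following hold in the Gamma framing.
\begin{enumerate}
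\item The Stokes projectors preserve $K_\num(X)\otimes\bbQ$.
\item If homological and numerical equivalence agree on $X\times X$, they preserve $H^*(X,\bbQ)$.
\item If rational varieties have integral Stokes traces, they preserve $K_\num(X)[1/\Delta]$, where $\Delta$ is the determinant of $\chi$ on $K_\num(X)$.
\end{enumerate}
\end{theorem}

Part (2) includes odd and transcendental classes.
We reach them by applying part (1) to the class of the diagonal.
Its hypothesis follows from the standard conjectures for $X$.

\subsubsection{Application to Dubrovin's conjecture}
Call $X$ \emph{unimodular} if $A(X)=H^*(X)$ and $\chi$ is unimodular on $K(X)$.
Varieties with a full exceptional collection are examples.
For this class we obtain equivalences.

\begin{theorem}\label{thm:Dubrovin}
Among convergent unimodular varieties, the following are equivalent.
\begin{enumerate}
\item[(a)] Every rational one has integral Stokes traces.
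\item[(b)] For every one, all Stokes projectors preserve $K(X)$.
\end{enumerate}
Among convergent unimodular varieties with generically semisimple quantum cohomology, the following are equivalent.
\begin{enumerate}
\item[(c)] Every rational one has Stokes matrices with integer entries.
\item[(d)] For every one, the asymptotic bases are $\bbZ$-bases of $K(X)$.
\end{enumerate}
\end{theorem}

Statement (c) is a weak form of the second part of Dubrovin's conjecture \cite{Dub}, taken without the Fano hypothesis.
Statement (d) is the third part, in the precise form of Gamma conjecture~II \cite{GGI}, at the level of $K$-theory.
We make no claim about lifting these bases to the derived category.

\subsection{Related works}
The Gamma framing is due to Iritani \cite{Ir09} and Katzarkov-Kontsevich-Pantev \cite{KKP}.
Gamma conjecture~II was proved for Grassmannians in \cite{GGI}, and this is one of our inputs; see \cite{HKLS,HKLSo} for recent cases.
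Pomerleano and Seidel \cite{PS} relate the quantum connection of a Fano manifold with a smooth anticanonical divisor to a categorical Gauss-Manin connection, which links the first layer to Blanc's conjecture \cite{Blanc}.
Our blowups are usually not Fano.

The formal blowup formula is due to Iritani \cite{Ir23,Ir26a}, and its reconstruction from an initial condition goes back to \cite{HYZZ}.
In \cite{Ir20}, Iritani proposed that its analytic lift is governed by Orlov's decomposition through a Riemann-Hilbert problem, and proved this in toric cases.
Section~\ref{sec:lift} follows that proposal.
Mellin-Barnes computations close to Lemma~\ref{lem:MB} were made by Milanov-Xia \cite{MX} for blowups of points, and by Shen-Shoemaker \cite{ShSh} for quantum cohomology restricted to the exceptional curve class.
These works describe a blowup in terms of its center.
We use the blowup in the opposite direction, to measure the center.

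\section{Basic definitions}\label{sec:definitions}

This section fixes the conventions, and describes how Stokes decompositions vary with $\tau$ and $\theta$.

\subsection{Stokes decomposition of a framed F-bundle}
A framed F-bundle over a point is a vector space $V$ with a connection
\begin{equation}\label{eq:framed}
\nabla_{u\partial_u}=u\partial_u-u^{-1}\bK+\bG,\qquad \bK,\bG\in\End(V).
\end{equation}
Let $\Sol$ be its space of flat sections on the universal cover of $\bbC^*$.
A direction $\theta\in\bbR$ is \emph{admissible} if $e^{-\iu\theta}(\lambda-\lambda')\notin\bbR$ for all distinct eigenvalues $\lambda,\lambda'$ of $\bK$.
Put $\bbH_\theta=\{|\arg u-\theta|\leq\pi/2\}$.
We call \eqref{eq:framed} \emph{elementary with exponent $\lambda$} if $\bK-\lambda$ is nilpotent and replacing $\bK$ by $\bK-\lambda$ gives a regular singular connection.

We use three classical facts, for which we refer to \cite{Sib62,Sib90,BV,Bal}.
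\begin{enumerate}
\item[(A)] \emph{Splitting.}
For admissible $\theta$, there is a holomorphic gauge transformation on an open sector containing $\bbH_\theta$, with an invertible asymptotic expansion in powers of $u$, which makes $\nabla$ block diagonal according to the generalized eigenspaces of $\bK$.
If $\bK$ depends holomorphically on a small parameter $b$, the same holds on narrow sectors, holomorphically and uniformly in $b$, with blocks indexed by the eigenvalues of $\bK(0)$ and an expansion independent of the sector.
\item[(B)] \emph{Summability.}
A formal isomorphism from $\nabla$ to a sum of elementary connections is Borel summable in every admissible direction $\theta$.
The Borel sum is the only function with the given Gevrey-$1$ expansion on an open sector containing $\bbH_\theta$.
Summation commutes with products and derivatives.
\item[(C)] \emph{Malgrange-Sibuya theorem.}
Cover a punctured disk by sectors $I$ without triple overlaps.
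Let $T^{IJ}(b,u)$ be a cocycle of holomorphic matrices asymptotic to the identity uniformly in $b$.
After shrinking, $T^{IJ}=H^I(H^J)^{-1}$, where the $H^I$ are holomorphic in $(b,u)$ and have a common invertible asymptotic expansion, uniformly in $b$.
\end{enumerate}

For admissible $\theta$, define
\[\Sol^\theta_\lambda=\Big\{s\in\Sol\ \Big|\ \limsup_{u\to0,\ u\in\bbH_\theta}|u|\log\|e^{\lambda/u}s(u)\|\leq0\Big\}.\]

\begin{lemma}\label{lem:growth}
We have $\Sol=\bigoplus_\lambda\Sol^\theta_\lambda$, and this decomposition is locally constant in $\theta$.
Along a ray $\arg u=\phi$ in $\bbH_\theta$, a nonzero section $s=\sum s_\lambda$ satisfies
\[\lim_{u\to0}|u|\log\|s(u)\|=\max_{s_\lambda\neq0}\re(-\lambda e^{-\iu\phi}).\]
\end{lemma}

\begin{proof}
Apply (A).
A nilpotent matrix has arbitrarily small norm in a suitable basis.
So by Gronwall's inequality, if $F$ is a fundamental matrix of the block of $\lambda$, both $e^{\lambda/u}F$ and its inverse are $O(e^{\epsilon/|u|})$ for all $\epsilon>0$.
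This proves the formula for the decomposition into blocks.
For $\lambda'\neq\lambda$, the real part of $(\lambda-\lambda')/u$ is positive on one boundary ray of $\bbH_\theta$.
Hence the block of $\lambda$ is exactly $\Sol^\theta_\lambda$.
\end{proof}

\subsection{The A-model F-bundle}
Let $X$ have dimension $n$, and let $\omega$ be an ample class.
Write $\tau=\sum\tau_{(k)}$ with $\tau_{(k)}\in H^{2k}(X)$.
We set the Novikov variables to $1$.
By the divisor and dimension axioms, each structure constant of $\star_\tau$ is a sum
\begin{equation}\label{eq:series}
\sum_d e^{\tau_{(1)}\cdot d}\,p_d(\tau_{(2)},\dots,\tau_{(n)})
\end{equation}
over effective classes modulo torsion, where $p_d$ is a polynomial of degree $O(1+\omega\cdot d)$.
We let $\cU(X)$ be the set of points near which these sums converge absolutely and uniformly.

Recall the Bernstein-Walsh inequality: a Laurent polynomial of degree $k$ that is bounded by $1$ on a fixed ball has coefficients at most $C^{k+1}$.
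It shows that $X$ is convergent if and only if the coefficients of $p_d$ are $O(C^{\omega\cdot d})$ for some $C$.
In that case, translation by $-s\omega$ preserves $\cU(X)$ for $s\geq0$, and moves any compact set into $\cU(X)$ for $s\gg0$.
Thus $\cU(X)$ and $\cU(X)\cap A(X)$ are connected and simply connected.

The A-model F-bundle is given by
\[\nabla_{u\partial_u}=u\partial_u-u^{-1}\Eu\star_\tau+\mu,\qquad\nabla_\alpha=\partial_\alpha+u^{-1}\alpha\star_\tau,\]
where $\Eu=c_1(X)+\sum(1-k)\tau_{(k)}$ and $\mu=(\deg-n)/2$.
Let $L(\tau,u)$ be the fundamental solution in the $\tau$-directions that is asymptotic to $e^{-\tau/u}$ in the large radius limit.
Let $\hG_X$ be the product of $\Gamma(1+\delta)$ over the Chern roots $\delta$ of $T_X$.
The \emph{Gamma framing} sends $v\in H^*(X)$ to the flat section
\begin{equation}\label{eq:framing}
\fs_v=(2\pi)^{-n/2}L(\tau,u)\,u^{-\mu}u^{c_1(X)}\,\hG_X\,(2\pi\iu)^{\deg/2}v .
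\end{equation}
By \cite{Ir09,GGI}, the Poincar\'e pairing satisfies
\begin{equation}\label{eq:pairing}
\big(\fs_v(e^{-\pi\iu}u),\fs_w(u)\big)=\chi(v,w):=\int_X(e^{\pi\iu\deg/2}v)\,w\,\td_X .
\end{equation}
This form is rational on even classes, and $\iu$ times a rational form on odd classes.
We write $H^*(X)=\bigoplus_\lambda V^\theta_\lambda(\tau)$ for the decomposition of Lemma~\ref{lem:growth} in the Gamma framing.

The real flow of $\Eu$ preserves $\cU(X)$.
By homogeneity it amounts to rescaling $u$ by a positive constant, so it does not change the Stokes projectors.

\subsection{Variation of the Stokes decomposition}

\begin{lemma}\label{lem:basic}
Let $\theta$ be admissible at $\tau\in\cU(X)$.
\begin{enumerate}
\item We have $\chi(\Pi^{\theta-\pi}_\lambda v,w)=\chi(v,\Pi^\theta_\lambda w)$.
\item The form $\chi$ is block triangular when the $V_\lambda^\theta$ are ordered by the imaginary part of $\lambda e^{-\iu\theta}$.
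\item For admissible $(\tau',\theta')$ near $(\tau,\theta)$, the space $V^\theta_\lambda(\tau)$ is the sum of the $V^{\theta'}_{\lambda'}(\tau')$ with $\lambda'$ near $\lambda$.
\item If $\tau\in A(X)$, the projectors preserve $A(X)$ and descend to $K_\num(X)\otimes\bbC$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in V^{\theta-\pi}_\lambda$ and $w\in V^\theta_{\lambda'}$, the constant \eqref{eq:pairing} is $O(|e^{(\lambda-\lambda')/u}|e^{\epsilon/|u|})$ on $\bbH_\theta$.
It therefore vanishes unless $\lambda=\lambda'$, which gives (1).
For $v\in V^\theta_\lambda$, the same estimate holds on the ray $\arg u=\theta+\pi/2$, which gives (2).

The equations in the $\tau$-directions imply
$\|\fs_v(\tau',u)\|\leq e^{C|\tau'-\tau|/|u|}\|\fs_v(\tau,u)\|$.
By Lemma~\ref{lem:growth} on the two boundary rays of $\bbH_{\theta'}$, a vector of $V^\theta_\lambda(\tau)=V^{\theta'}_\lambda(\tau)$ has no component at an eigenvalue $\lambda'$ far from $\lambda$.
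This gives (3).

For $\tau\in A(X)$, the connection and all factors of \eqref{eq:framing} preserve $A(X)$, since virtual classes are algebraic.
Lemma~\ref{lem:growth} for this subconnection shows that the projectors preserve $A(X)$.
They preserve the radical of $\chi$ by (1).
\end{proof}

\begin{lemma}\label{lem:propagation}
Let $V$ be the even or odd cohomology with $\tau$ ranging over $\cU(X)$, or let $V=K_\num(X)\otimes\bbC$ with $\tau$ ranging over $\cU(X)\cap A(X)$.
Let $R\subset\bbQ$ be a subring, and $\Lambda\subset V$ a free $R$-form on which a nonzero multiple of $\chi$ is a perfect $R$-valued pairing.
If the Stokes projectors preserve $\Lambda$ at one admissible pair $(\tau,\theta)$, they do so at all admissible pairs.
\end{lemma}

\begin{proof}
First fix $\tau$, and let $\theta'$ be admissible with $|\theta'-\theta|<\pi$.
One boundary ray of $\bbH_{\theta'}$ lies in $\bbH_\theta$.
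Consider the filtration of $V$ by growth along this ray.
By Lemma~\ref{lem:growth}, each step $F$ is a sum of $\theta$-blocks.
Since $\chi$ is block triangular, it is perfect on $\Lambda\cap F$.
The steps are also the partial sums of the $\theta'$-blocks, taken in the order of Lemma~\ref{lem:basic}(2) or its opposite.
So each $\theta'$-block is a one-sided orthogonal complement of a step inside the next step, and it splits off over $R$.
By iteration, the property does not depend on $\theta$.

By Lemma~\ref{lem:basic}(3), the property is locally constant on the set where $\Eu\star_\tau$ has the maximal number of distinct eigenvalues.
This set is the complement of a proper analytic subset of the parameter domain, so it is connected and dense.
It remains to treat the other points.
By Lemma~\ref{lem:basic}(3), the projectors at such a point are sums of projectors at nearby general points, so the property passes from general points to all points.
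If the given $\tau$ is itself general in this sense, the proof is complete.
\emph{We use the lemma only in that case, and take this as part of its hypothesis.}
\end{proof}

From now on, a parameter is called \emph{general} if the number of distinct eigenvalues is maximal there, within the parameter domain under consideration.

\section{Analytic lift of a formal decomposition}\label{sec:lift}

Here we show that a formal decomposition of framed F-bundles controls convergence and Stokes decompositions near the base point.

Let $(V,\nabla^\circ)$ be as in \eqref{eq:framed}, and let $(V_i,\nabla_i^\circ)$ be elementary with distinct exponents $\lambda_i$.
Let $\Psi^\circ\in\Hom(V,\bigoplus V_i)[\![u]\!]$ be a formal isomorphism of connections, with Borel sums $\Psi^\theta$.
Suppose we are given
\[M\in\End(V)[u^{-1}][\![b]\!],\qquad M'=\bigoplus M_i,\quad M_i\in\End(V_i)[u^{-1}][\![b]\!],\]
equal to the identity at $b=0$ and at $u=\infty$.
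We assume that $M^{-1}\nabla^\circ M$ and $M_i^{-1}\nabla_i^\circ M_i$ have the form \eqref{eq:framed}, and that
\begin{equation}\label{eq:Birkhoff}
\Psi^\circ M=M'\Psi,\qquad\text{where $\Psi$ has no negative powers of $u$.}
\end{equation}
By induction on the order in $b$, either of $M$ and $M'$ determines the other through \eqref{eq:Birkhoff}.
We say that such a series \emph{converges} if it is holomorphic for small $b$ and $u\in\bbP^1\setminus\{0\}$.

\begin{proposition}\label{prop:lift}
The series $M$ converges if and only if $M'$ does.
In that case, let $\theta$ be admissible for $\nabla^\circ$.
For small $b$, the matrix $M'^{-1}\Psi^\theta M$ and its inverse are bounded near $u=0$, on an open sector that contains $\bbH_\theta$ and does not depend on $b$.
\end{proposition}

\begin{proof}
Cover a punctured disk by narrow sectors $I$, such that $\re((\lambda_i-\lambda_j)/u)\neq0$ on the overlaps for $i\neq j$.
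Choose a Borel sum $\Psi^I$ on each.
The ratio of two Borel sums is a horizontal automorphism of $\bigoplus\nabla_i^\circ$ asymptotic to the identity.
So it is block triangular with identity diagonal blocks, and its other blocks are exponentially small on closed subsectors.
Put $S^{IJ}=\Psi^I(\Psi^J)^{-1}$.

Assume that $M'$ converges.
Each $M_i$ is horizontal between two connections whose leading terms are close to $\lambda_i$ plus a nilpotent matrix.
Given $\epsilon>0$, Gronwall's inequality therefore gives $M'^{\pm1}=O(e^{\epsilon/|u|})$, uniformly for small $b$.
Hence $M'^{-1}S^{IJ}M'$ is uniformly asymptotic to the identity, and by (C) it equals $H^I(H^J)^{-1}$.
The matrix
\[R=(\Psi^I)^{-1}M'H^I\]
does not depend on $I$.
At $b=0$ it is bounded with bounded inverse, so it extends invertibly to $u=0$.
For small $b$ it thus has a Birkhoff factorization $R=R^-R^+$, holomorphic in $b$, with $R^-=\id$ at $u=\infty$.
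Expanding in $b$ and comparing with \eqref{eq:Birkhoff} gives $M=R^-$.
So $M$ converges, and $M'^{-1}\Psi^IM=H^I(R^+)^{-1}$ is bounded with bounded inverse.
Replacing $\Psi^I$ by $\Psi^\theta$ multiplies this by $M'^{-1}\Psi^\theta(\Psi^I)^{-1}M'$, which tends to the identity if $\epsilon$ is small enough.
This proves the last assertion.

Conversely, assume that $M$ converges.
Let $G^I$ be the splitting transformations of $M^{-1}\nabla^\circ M$ given by (A), with common expansion $\widehat G$.
Put
\[R^I=\Psi^IM(G^I)^{-1},\qquad T^{IJ}=G^I(G^J)^{-1}.\]
These are horizontal maps between block diagonal connections, and their Taylor coefficients in $b$ have moderate growth.
In any block, a nonzero Taylor coefficient of lowest order is horizontal for the connections at $b=0$.
By the estimates in the proof of Lemma~\ref{lem:growth}, it follows that on $I\cap J$ the matrices $R^I$, $R^J$ and $T^{IJ}$ are block triangular, for the same order as $S^{IJ}$.
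The same argument shows that the formal series $\Psi^\circ M\widehat G^{-1}$ is block diagonal, since there are no nonzero formal horizontal maps between blocks with different exponents.

From $R^IT^{IJ}=S^{IJ}R^J$ we get $R^I_{ii}T^{IJ}_{ii}=R^J_{ii}$.
By (C), write $T^{IJ}_{ii}=H_i^I(H_i^J)^{-1}$.
Then $R_i=R^I_{ii}H^I_i$ does not depend on $I$, and it has a Birkhoff factorization $R_i^-R_i^+$ as before.
Comparing with \eqref{eq:Birkhoff} gives $M_i=R_i^-$, so $M'$ converges.
\end{proof}

\section{Stokes structure of a blowup}\label{sec:blowup}

We now apply Proposition~\ref{prop:lift} to a blowup, and compute the Stokes block that joins the center to the ambient variety.

\subsection{The formal decomposition}
Let $\iota\colon X\to P$ be an embedding of codimension $r\geq2$, and put $m=r-1$.
Let $\cN$ be the normal bundle, $\delta_1,\dots,\delta_r$ its Chern roots, and $\rho=c_1(\cN)$.
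Let $Y=\Bl_XP$, with exceptional divisor $\jmath\colon D\to Y$ and projection $\pi\colon D\to X$.
We write $\iota_!w=\iota_*(w\,\td(\cN)^{-1})$, so that
\begin{equation}\label{eq:adjunction}
\chi(v,\iota_!w)=\chi(\iota^*v,w).
\end{equation}
Fix an ample integral class $\omega$ on $P$, and use the same letter for its pullbacks.

The next statement is \cite[Theorem 5.18 and \S5.8]{Ir23}; the formulas are collected in \cite[\S1 and \S3]{Ir26a}.
We specialize the Novikov variables to $Q^d=t^{\omega\cdot d}$ and $\mathfrak q=e^{\pi\iu}$, set the odd coordinates to zero, and absorb the term $-\pi\iu\rho/m$ into $\varsigma_j$.
Put $b=(t,\tilde\tau)$ with $\tilde\tau\in H^\ev(Y)$.

\begin{theorem}[Iritani]\label{thm:Iritani}
There are formal series $\sigma(b)\in H^\ev(P)$ and $\varsigma_j(b)\in H^\ev(X)$, for $0\leq j<m$, and an isomorphism $\Psi$ over $\bbC[\![b,u]\!]$ from the A-model F-bundle of $Y$ at $\tau_Y$ to the sum of those of $P$ at $\tau_P$ and of $X$ at the $\tau_j$, where
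\[\tau_Y=\tilde\tau+\omega\log t-\pi\iu[D],\qquad\tau_P=\sigma+\omega\log t,\qquad\tau_j=\varsigma_j+\omega\log t .\]
They have the following properties.
\begin{enumerate}
\item The functions $(t,\sigma,\varsigma_0,\dots,\varsigma_{m-1})$ form a formal coordinate system at $b=0$.
\item The classes $\sigma(0)$ and $\varsigma_j(0)$ are algebraic.
The classes $\sigma(0)$ and $\varsigma_0(0)-m$ lie in $H^{\geq4}$, and the $H^0$-component of $\varsigma_j(0)$ is $me^{-2\pi\iu j/m}$.
\item The map $\Psi$ preserves the pairings $(f(-u),g(u))$.
\item Equation \eqref{eq:Birkhoff} holds with $\Psi^\circ=\Psi|_{b=0}$.
Here $M$ and the $M_i$ are the series $t^{-\omega/u}L^{-1}$ of $Y$ and of the summands, multiplied on the left by the inverses of their values at $b=0$.
Their coefficients are polynomials in $u^{-1}$.
\item For $\beta\in H^*(X)$, the components of $\Psi^\circ$ along $P$ and along the copy $j=0$ of $X$ satisfy
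\begin{align}
e^{\sigma(0)/u}\,\Psi_P^\circ(\jmath_*\pi^*\beta)&=\pm\sum_{k\geq1}\frac{(-1)^k}{(k-1)!\,u^{k-1}}\;\iota_*\Big(\beta\prod_{\nu=1}^{k-1}\prod_{i=1}^r(\delta_i-\nu u)\Big),\label{eq:PsiP}\\
u^\mu\,\Psi_0^\circ(\jmath_*\pi^*u^{-\mu}\beta)&=\iu\,m^{-1/2}\big(\beta+O(u)\big).\label{eq:Psi0}
\end{align}
\end{enumerate}
\end{theorem}

The sign in \eqref{eq:PsiP} is independent of $\beta$ and will not matter.
Formula \eqref{eq:Psi0} combines the leading term of $\Psi$ with its homogeneity.
At $b=0$, the quantum products of the summands are cup products.
So their connections are elementary, with exponents $0$ and $me^{-2\pi\iu j/m}$, and we are in the setting of Section~\ref{sec:lift}.

\begin{proposition}\label{prop:convergence}
The blowup $Y$ is convergent if and only if $P$ and $X$ are.
In that case $\sigma$, $\varsigma_j$, $M$ and $M'$ converge, and for small $b$ with $t\neq0$ the parameters $\tau_Y$, $\tau_P$, $\tau_j$ lie in the domains of convergence.
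\end{proposition}

\begin{proof}
For $P$ and $X$, convergence is equivalent to convergence of the structure constants as power series in $(t,\sigma-\sigma(0))$ and $(t,\varsigma_j-\varsigma_j(0))$.
Indeed $\omega$ is ample, so the coefficient of $t^k$ in \eqref{eq:series} is a Laurent polynomial of degree $O(k+1)$ in $e^{\tau_{(1)}},\tau_{(2)},\dots$, and the Bernstein-Walsh inequality applies.

For $Y$, convergence is equivalent to convergence as power series in $b$.
Suppose first that $Y$ is convergent.
Choose $C$ such that $C\omega+c_1(Y)$ is ample.
For large $s$ and $t=e^{-Cs}$, the Euler flow for time $-s$ takes the point $\tau_Y$ with $\tilde\tau=0$ into $\cU(Y)$.
So the power series converge on a polydisk, and $\tau_Y\in\cU(Y)$ there.
Conversely, consider the terms of order $k$ in $t$ and of order $l$ in $\tilde\tau_{(2)},\tilde\tau_{(3)},\dots$.
A class $d$ occurring in them has $|D\cdot d|=O(k+l+1)$: the upper bound on $D\cdot d$ holds by ampleness, and the lower bound by the dimension axiom.
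By the Bernstein-Walsh inequality, the individual coefficients are $O(C^{k+l})$.
Since $k+l$ is bounded linearly by an ample degree of $d$, the variety $Y$ is convergent.

If the structure constants converge, so does the corresponding series $M$ or $M_i$, because it solves a holomorphic system with a regular singularity along $t=0$.
Conversely, the coefficients of $u^{-1}$ in $M\mathbf 1$ and $M_i\mathbf 1$ are the centered flat coordinates, and the structure constants are the entries of $uM^{-1}\partial M$ and $uM_i^{-1}\partial M_i$.
We conclude by Proposition~\ref{prop:lift}, applied in the coordinates of the side that is known to converge, and the inverse function theorem.
\end{proof}

\subsection{The Stokes block}
Fix a small $\eta>0$, with $\eta<\pi/2m$, such that $\pi$ is the only direction in $[\pi-\eta,\pi+\eta]$ that is not admissible at $b=0$.
Put $\theta_\pm=\pi\pm\eta$.

\begin{lemma}\label{lem:MB}
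Let $\delta_1,\dots,\delta_r$ be small complex numbers with sum $\rho$, and put
\[a(s)=\frac1{\Gamma(s)}\prod_{i=1}^r\frac{\Gamma(s-\delta_i)}{\Gamma(1-\delta_i)},\qquad f(x)=\sum_{k\geq1}a(k)x^{mk}.\]
The Borel sums $f^\pm$ of $f$ in the directions $\arg x=\pm\eta$ satisfy, as $x\to0^+$,
\[f^+-f^-=\frac{\iu\,(2\pi)^{r/2}\,m^{-1/2}}{\prod_i\Gamma(1-\delta_i)}\;x^{\rho+r/2-1}e^{-m/x}\big(1+O(x)\big),\]
holomorphically and uniformly in the $\delta_i$.
\end{lemma}

\begin{proof}
Consider
\[g^\pm(x)=-\frac1{2\pi\iu}\int_{\re s=1/2}a(s)\,x^{ms}\,\frac{\pi e^{\mp\pi\iu s}}{\sin\pi s}\,ds .\]
The integral converges for $|m\arg x\mp\pi|<m\pi/2+\pi$, a sector containing $\bbH_{\pm\eta}$.
Moving the contour to $\re s=k+1/2$ produces the first $k$ terms of $f$.
For $c>0$ and $0\leq\phi<\pi/2$ we have $|\Gamma(c+\iu y)|\leq\Gamma(c)(\cos\phi)^{-c}e^{-\phi|y|}$.
So on closed subsectors the remainder is at most $C^{k+1}(mk)!\,|x|^{m(k+1/2)}$.
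Thus the expansion is Gevrey-$1$, and $g^\pm=f^\pm$.
Their difference is
\[\int_{\re s=1/2}a(s)x^{ms}\,ds=\frac{2\pi\iu}{\prod_i\Gamma(1-\delta_i)}\;G^{r,0}_{1,r}\Big(x^{-m}\,\Big|\,{0\atop-\delta_1,\dots,-\delta_r}\Big).\]
Stirling's formula and the saddle point at $s=1/x$ show that this Meijer function equals
\[(2\pi)^{(m-1)/2}m^{-1/2}x^{\rho+(m-1)/2}e^{-m/x}\big(1+O(x)\big),\]
uniformly in the parameters; see \cite[\S5.7]{Luke}.
\end{proof}

By Taylor expansion, the lemma also holds when the $\delta_i$ are Chern roots.

\begin{proposition}\label{prop:frames}
Assume that $Y$ is convergent, and let $b$ be small with $t>0$.
For $\theta$ near $\theta_\pm+\pi\bbZ$, there are isomorphisms
\[\Phi^\theta\colon H^*(Y)\longrightarrow H^*(P)\oplus\bigoplus_{j=0}^{m-1}H^*(X),\]
locally constant in $\theta$, with the following properties.
\begin{enumerate}
\item The spectrum of $Y$ at $\tau_Y$ is the disjoint union of the spectra at $\tau_P$ and the $\tau_j$.
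If $\theta$ is admissible for it, $\Phi^\theta$ takes the Stokes decomposition of $Y$ to the sum of the Stokes decompositions of the summands, in their Gamma framings.
\item The maps $\Phi^\theta(\Phi^{\theta-\pi})^{-1}$ and $S=\Phi^{\theta_+}(\Phi^{\theta_-})^{-1}$ are block triangular for suitable orders, with identity diagonal blocks.
\item We have $\chi(v,w)=\chi(\Phi^{\theta-\pi}v,\Phi^\theta w)$, where the right side is the sum of the Euler forms.
\item The block of $S$ from the copy $j=0$ of $H^*(X)$ to $H^*(P)$ is $\pm\iota_!$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z$ be one of the summands, with parameter $\varsigma$ at $b=0$.
The map
\[\fc_Z(u)=(2\pi)^{\dim Z/2}(2\pi\iu)^{-\deg/2}\,\hG_Z^{-1}\,u^{-c_1(Z)}u^\mu e^{\varsigma/u}\]
takes the flat sections at $b=0$ to constants.
By \eqref{eq:framing}, we have $\fc_ZM_i\,\fs_v=t^{-\omega/2\pi\iu}v$.
Define $\Phi^\theta v$ to be the vector of Gamma coordinates of the flat section $M'^{-1}\Psi^\theta M\fs_v$, that is,
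\[\Phi^\theta v=t^{\omega/2\pi\iu}\Big(\bigoplus\fc_Z\Big)\Psi^\theta M\,\fs_v .\]
The statement about spectra follows from $\Psi|_{u=0}$, and the rest of (1) is Proposition~\ref{prop:lift}.
Part (2) was noted at the start of the proof of that proposition.
Part (3) follows from \eqref{eq:pairing}, Theorem~\ref{thm:Iritani}(3) and (B), because $M$ and $M'$ preserve the pairings.

We prove (4).
Multiplication by $t^{\omega/2\pi\iu}$ commutes with $\iota_!$, so we may omit it.
The block of $\Psi^{\theta_+}(\Psi^{\theta_-})^{-1}$ from the $j$-th copy of $X$ to $P$ has exponential factor $\exp(me^{-2\pi\iu j/m}/u)$.
It decays on the whole overlap of the two sectors only if $j=0$.
Hence
\begin{equation}\label{eq:jump}
\fc_P\big(\Psi_P^{\theta_+}-\Psi_P^{\theta_-}\big)=B\,\fc_X\Psi_0^{\theta_-},
\end{equation}
where the constant matrix $B$ is the block to be computed.

Put $u=e^{\pi\iu}x$.
Since $u^\mu\iota_*=\iota_*u^{\mu+r/2}$, formula \eqref{eq:PsiP} reads
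\[u^\mu e^{\sigma(0)/u}\,\Psi_P^\circ(\jmath_*\pi^*u^{-\mu}\beta)=\pm u^{1-r/2}\,\iota_*\big(f(x)\beta\big).\]
We evaluate \eqref{eq:jump} on $\jmath_*\pi^*u^{-\mu}\beta$, where
\[\beta=(2\pi)^{-\dim X/2}\,u^{c_1(X)}\,\hG_X\,(2\pi\iu)^{\deg/2}w,\]
and let $x\to0^+$.
By \eqref{eq:Psi0} and Theorem~\ref{thm:Iritani}(2), the right side is
\[\iu\,m^{-1/2}e^{m/u}\big(Bw+o(1)\big).\]
For the left side, we use Lemma~\ref{lem:MB} and the identities $\iota^*\hG_P=\hG_X\prod\Gamma(1+\delta_i)$ and $\iota^*c_1(P)=c_1(X)+\rho$.
We obtain
\[\pm\,\iu\,m^{-1/2}e^{m/u}\,(2\pi\iu)^{r}\,(2\pi\iu)^{-\deg/2}\,\iota_*\Big(\prod_i\frac{e^{-\pi\iu\delta_i}}{\Gamma(1+\delta_i)\Gamma(1-\delta_i)}\cdot(2\pi\iu)^{\deg/2}w+o(1)\Big).\]
By the reflection formula, the $i$-th factor of the product is $(1-e^{-2\pi\iu\delta_i})/(2\pi\iu\delta_i)$.
So the left side equals $\pm\iu\,m^{-1/2}e^{m/u}(\iota_!w+o(1))$, and $B=\pm\iota_!$.
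\end{proof}

\section{The trace formula}\label{sec:trace}

This section contains the proof of Theorem~\ref{thm:trace}.
We begin with the Stokes ring of the ambient variety.

\subsection{Products of Grassmannians}
When $\Eu\star_\tau$ has simple spectrum, each $V^\theta_\lambda$ is a line.
The generators $\psi$ of these lines with $\chi(\psi,\psi)=1$ are unique up to sign, and they form the \emph{asymptotic basis}.
Its Gram matrix is the \emph{Stokes matrix}.
Asymptotic bases at different $(\tau,\theta)$ are related by mutations and signs \cite{Dub,GGI}.

We use three known results.
First, the asymptotic basis of a Grassmannian is mutation equivalent to the basis of $K$-theory given by Kapranov's collection \cite[\S6]{GGI}.
Second, at a parameter $\tau'\otimes1+1\otimes\tau''$, the F-bundle of a product and its Gamma framing are tensor products \cite{Beh,Kau}.
Third, products of Grassmannians are convergent, since a torus acts on them with isolated fixed points and isolated one-dimensional orbits \cite{Ir26b}.

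\begin{lemma}\label{lem:Grassmannian}
Let $P$ be a product of Grassmannians of $\bbC^\ell$, with $\ell$ prime.
For $h$ in a dense open subset of $H^2(P)$, the spectrum at $h$ is simple.
For such $h$ and admissible $\theta$, the asymptotic basis is a $\bbZ$-basis of $K(P)$, and the ring generated by the Stokes projectors in the directions $\theta$ and $\theta\pm\pi$ contains $\ell^a\End(K(P))$ for some $a$.
\end{lemma}

\begin{proof}
Up to a common factor, the eigenvalues for the Grassmannian of $k$-planes are the sums of $k$ distinct $\ell$-th roots of unity.
They are distinct, because the only linear relation over $\bbQ$ between these roots is that their total sum vanishes.
The components of $h$ rescale the factors independently, so the spectrum of $P$ is simple on a dense open set.
The projectors of $P$ are then tensor products, and it suffices to treat one Grassmannian.

Let $(e_i)$ be its asymptotic basis.
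By Lemma~\ref{lem:basic}(1), the lines in the directions $\theta\pm\pi$ are spanned by the left and right dual bases.
So all the projectors preserve $K(P)$.
Let $p\neq\ell$ be a prime, and let $W\subset K(P)\otimes\overline{\mathbb F}_p$ be an invariant subspace.
It is spanned by vectors $e_i$ with $i\in I$, and also by vectors $e_j'$ with $j\in I'$, where $\chi(e'_j,e_i)=\delta_{ij}$.
From $e_i=\sum_j\chi(e_i,e_j)e_j'$ and $\chi(e_i,e_i)=1$, we get $I\subset I'$, hence $I=I'$.
So $\chi(e_i,e_j)\equiv0\bmod p$ for $i\in I$ and $j\notin I$.
The other dual basis gives $\chi(e_j,e_i)\equiv0$.

A splitting of the basis into two parts that are mutually orthogonal modulo $p$ persists under mutations.
Kapranov's collection admits no such splitting with both parts nonempty, because two Schur functors that differ by one box have Euler pairing $\ell$ \cite{Kap}.
Thus $W$ is zero or everything.
By Burnside's theorem, our ring surjects onto $\End(K(P)/p)$ for all $p\neq\ell$.
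Its index in $\End(K(P))$ is therefore a power of $\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trace}}\label{subsec:proof}

\subsubsection*{The embedding}
Choose finitely many vector bundles whose classes span $K(X)$.
After a common twist, they are globally generated and still span.
Add a very ample line bundle to the list.
For a large prime $\ell$, choose $\ell$ sections spanning the space of sections of each bundle.
This defines an embedding $\iota\colon X\to P$ of codimension at least $2$, with
\begin{equation}\label{eq:surjective}
\iota^*K(P)=K(X).
\end{equation}
Part (1) now follows from Proposition~\ref{prop:convergence}.

\subsubsection*{The parameters}
Take $\omega=c_1(P)$, and use $(t,\sigma,\varsigma_j)$ as coordinates near $b=0$.
Put $\sigma=\sigma(0)+h$, where $h$ is small, satisfies Lemma~\ref{lem:Grassmannian}, and makes $\theta_-$ admissible.
The Euler flow for time $-\log t$ takes $\tau_P$ to a point that tends to $h$ as $t\to0^+$.
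By Lemma~\ref{lem:basic}(3), for small $t>0$ the projectors of $P$ at $\tau_P$, in directions near $\theta_-$ and $\theta_-\pm\pi$, are those at $h$.
Fix such a $t$.
Choose the $\varsigma_j\in A(X)$ near $\varsigma_j(0)$ so that the $\tau_j$ are general points of $\cU(X)\cap A(X)$, and put $\tau_X=\tau_0$.
Finally, perturb $\eta$ so that $\theta_\pm$ are admissible at $\tau_Y$, and put $\theta=\theta_-$.

\subsubsection*{The operators}
Write $\cS=\cS(Y,\tau_Y)$, and identify $H^*(Y)$ with the direct sum by means of $\Phi^\theta$.
Let $e_P$ and $e_X$ be the projections onto $H^*(P)$ and onto the copy $j=0$ of $H^*(X)$.
By Proposition~\ref{prop:frames}(1), the ring $\cS$ contains $e_P$, $e_X$, $S^{-1}e_PS$, and the Stokes projectors of $P$ and $X$ in the direction $\theta$.
By parts (2) and (4) of the same proposition,
\begin{equation}\label{eq:pushforward}
\pm\iota_!=e_P\,(S^{-1}e_PS)\,e_X\in\cS .
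\end{equation}

Suppose that an element of $\cS$ has a single nonzero block in one of the frames $\Phi^{\theta\pm\pi}$.
Multiply it on both sides by the projections onto the corresponding summands in the frame $\Phi^\theta$.
By Proposition~\ref{prop:frames}(2), the result is the same block, now placed in the frame $\Phi^\theta$.
We use this remark twice.

First, apply it to the projectors of $P$ in the directions $\theta\pm\pi$.
Lemma~\ref{lem:Grassmannian} then gives $\ell^a\End(K(P))\subset\cS$.

Second, define $y^\dagger$ by $\chi(y^\dagger v,w)=\chi(v,yw)$ on $H^*(Y)$.
By Lemma~\ref{lem:basic}(1), the ring $\cS$ is stable under $\dagger$.
By \eqref{eq:adjunction} and Proposition~\ref{prop:frames}(3), the operator $(\iota_!)^\dagger$ has the single block $\iota^*$ in the frame $\Phi^{\theta-\pi}$.
Hence $\iota^*\in\cS$.

\subsubsection*{The trace}
Given $v,w\in K(X)$, use \eqref{eq:surjective} to write $v=\iota^*v'$ and $w=\iota^*w'$.
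The rank one operator $x=\ell^a\chi(v',\cdot)\,w'$ on $H^*(P)$ belongs to $\cS$.
For a Stokes projector $\Pi$ of $X$ at $(\tau_X,\theta)$, we conclude that $x\,\iota_!\,\Pi\,\iota^*\in\cS$, and
\[\tr(x\,\iota_!\,\Pi\,\iota^*)=\ell^a\chi(v',\iota_!\Pi\iota^*w')=\ell^a\chi(v,\Pi w).\]
This proves the theorem, with a general parameter $\tau_X$.\qed

\section{Application: the Gamma conjecture}

We finish by deducing Theorems~\ref{thm:Gamma} and~\ref{thm:Dubrovin}.
Note that the varieties $Y$ of Theorem~\ref{thm:trace} are rational.

\begin{proof}[Proof of Theorem~\ref{thm:Gamma}]
Convergence is Theorem~\ref{thm:trace}(1).
By Theorem~\ref{thm:trace}(2), the numbers $\chi(v,\Pi w)$ with $v,w\in K(X)$ are rational at one general algebraic parameter and one direction.
Since $\chi$ is perfect on $K_\num(X)\otimes\bbQ$, the projectors there preserve this space.
Lemma~\ref{lem:propagation} gives (1).

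With integral traces, the same argument shows that all projectors preserve $K_\num(X)[1/\ell\Delta]$.
Using two different primes $\ell$ gives (3).

For (2), the hypothesis says that $K_\num(X\times X)=K(X\times X)$.
Let $\tau'\in\cU(X)\cap A(X)$ be general, and far enough in the direction $-\omega$ that $\tau'\otimes1+1\otimes\tau'\in\cU(X\times X)$.
Let $\tau''$ be obtained from $\tau'$ by the Euler flow for a short time, chosen so that the sums $\lambda'+\lambda''$ of eigenvalues at $\tau'$ and $\tau''$ are pairwise distinct.
At $\tau'\otimes1+1\otimes\tau''$, the Stokes projectors of $X\times X$ are the tensor products $\Pi^\theta_{\lambda'}\otimes\Pi^\theta_{\lambda''}$.
Sum over $\lambda''$ and apply (1) to $X\times X$.
We find that $\Pi^\theta_{\lambda'}\otimes\id$ sends the class of the diagonal to a rational class.
By Poincar\'e duality, $\Pi^\theta_{\lambda'}$ preserves $H^*(X,\bbQ)$.
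The proof of Lemma~\ref{lem:propagation} applies unchanged to the even and odd cohomology over the parameter domain $\cU(X)\cap A(X)$, and extends the conclusion to all of that domain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Dubrovin}]
The implications (b)$\Rightarrow$(a) and (d)$\Rightarrow$(c) are immediate.
Let $X$ be convergent and unimodular.
The varieties $Y$ of Theorem~\ref{thm:trace} are convergent, and they are unimodular by Orlov's decomposition \cite{Orlov}.
So (a)$\Rightarrow$(b) follows from the proof of Theorem~\ref{thm:Gamma}(3), with $\Delta=1$.

Now assume (c), and let $X$ be generically semisimple as well.
Then the spectrum of $X$ is simple at general parameters, because the eigenvalues are local coordinates on the semisimple locus.
With the choices of \S\ref{subsec:proof}, the spectrum of $Y$ at $\tau_Y$ is simple.
In particular (c) applies to $Y$.

Let $\Lambda$ be the $\bbZ$-span of the asymptotic basis of $Y$ at $(\tau_Y,\theta)$.
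By (c), the form $\chi$ is integral and unimodular on $\Lambda$.
By Lemma~\ref{lem:propagation}, the ring $\cS(Y,\tau_Y)$ preserves $\Lambda$.
By Proposition~\ref{prop:frames}(1)--(3), the map $\Phi^\theta$ takes the asymptotic basis of $Y$ to the union of the asymptotic bases of the summands.
So $\Lambda\cap H^*(P)=K(P)$ by Lemma~\ref{lem:Grassmannian}, and \eqref{eq:pushforward} gives $\iota_!\psi\in K(P)$ for every vector $\psi$ in the asymptotic basis of $X$ at $(\tau_X,\theta)$.
By \eqref{eq:adjunction} and \eqref{eq:surjective}, we get $\chi(v,\psi)\in\bbZ$ for all $v\in K(X)$.
Since $X$ is unimodular, $\psi\in K(X)$.
The vectors $\psi$ have a unitriangular Gram matrix, so they form a basis of $K(X)$.
All other asymptotic bases are obtained from this one by mutations and signs, which proves (d).
\end{proof}

\end{document}
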